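\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\Sp}{\mathbf S}
\newcommand{\E}{\mathscr E}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\av}{av}

\begin{document}
\title[Minimality of radial $(\rho,n)$-harmonic mappings]{On the range of minimality of radial $(\rho,n)$-harmonic mappings between annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 30C70; Secondary 58E20}

\begin{abstract}
We enlarge the range, found by Iwaniec and Onninen and by Kalaj, in which a radial mapping minimizes the $(\rho,n)$-energy between annuli in $\mathbf R^n$, $n\ge4$. For thin domain annuli we obtain the optimal bound $\sqrt{(n-1)/(n-3)}$ on the elasticity of the radial mapping. For arbitrary annuli we improve the known bound in every dimension, and raise its order from $1+O(n^{1-n/2})$ to at least $1+c_0/(n^3\log n)$. For $n\ge12$ the optimal bound for thin annuli fails for wide ones. The radial metric $\rho$ is only assumed to be positive and continuous.
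\end{abstract}
\maketitle

\section{Introduction}
Let $n\ge4$, $m=n-1$, and let $\A=\{1<|x|<R\}$ and $\A_*=\{1<|y|<R_*\}$ be annuli in $\mathbf R^n$. Let $\rho$ be a positive continuous function on $[1,R_*]$. We consider the energy
\[
\E_\rho[h]=\int_\A\rho(|h|)\,\|Dh\|^n\,dx,
\]
where $\|\cdot\|$ is the Hilbert--Schmidt norm. It is defined on the class $\mathscr H$ of orientation preserving $W^{1,n}$ homeomorphisms of $\A$ onto $\A_*$ that keep the order of the boundary components.

The planar problem goes back to Astala, Iwaniec and Martin \cite{AIM} and is tied to the Nitsche conjecture, proved in \cite{IKO}. The recent extension of that conjecture to higher dimensions \cite{DLLM} concerns mappings with harmonic coordinates, which is a different problem. The energy $\E_\rho$ was studied by Iwaniec and Onninen \cite{IO} for $\rho=1$ and $\rho(s)=s^{-n}$. Kalaj \cite{K} treated \emph{regular} metrics, that is, $C^1$ metrics for which $\rho(s)s^n$ is smallest at $s=1$.

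For $R_*\le R$ these works show that the radial harmonic diffeomorphism is a minimizer whenever it exists. For $R_*>R$ their answer depends on the elasticity $\eta=|x|H'/H$ of the radial solution $H(|x|)x/|x|$. Put
\[
\psi(\eta)=(\eta^2+m)^{\frac{n-2}2}(\eta^2-1),\qquad \sigma_n=\sqrt{\frac{n-1}{n-3}},
\]
and let $\kappa_n$ be the root of $\psi(\eta)=\eta^n$ in $(1,\sigma_n)$. By \cite{IO} and \cite[Theorem 3.1]{K}, the radial solution is a minimizer if $\eta\le\kappa_n$ everywhere, and is not one if $\eta>\sigma_n$ everywhere. The gap is wide. We have $\kappa_4^2=3/2$ and $\sigma_4^2=3$, and in general
\[
\kappa_n^2-1\le 9n^{1-n/2},\qquad \sigma_n^2-1=\frac2{n-3}.
\]
The precise bound is posed as an open problem in \cite{K}, and we know of no later improvement of $\kappa_n$.

Theorem \ref{main} shows that $\sigma_n$ is the optimal constant when $\A$ is thin. It also shows that the best constant valid for all annuli exceeds $\kappa_n$, is at a polynomial distance from $1$, and is smaller than $\sigma_n$ when $n\ge12$.

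To the free Lagrangians of \cite{IO} we add the balancing argument of Hersch \cite{H}; see also \cite{LY}. M\"obius centering followed by the Poincar\'e inequality is familiar from work on the stability of Liouville's theorem \cite{GLZ}. The idea of following the balancing point through hyperbolic space comes from \cite{DE}. The M\"obius test mappings are those of \cite{IO}.

\subsection{Cylindrical coordinates}
Let $\Sp=\Sp^{m}$, with normalized measure $d\theta$, and put $T=\log R$, $L=\log R_*$. Writing $x=e^t\theta$ and $h=e^u\omega$ with $|\omega|=1$, we get
\begin{equation}\label{cyl}
\E_\rho[h]=|\Sp|\int_0^T\!\!\int_\Sp w(u)\big(|\nabla u|^2+|\nabla\omega|^2\big)^{n/2}d\theta\,dt,\qquad w(s)=\rho(e^s)e^{ns}.
\end{equation}
Let $\mathscr G_T$ be the class of $W^{1,n}$ homeomorphisms $g=(v,\omega)$ of $(0,T)\times\Sp$ onto itself that preserve the orientation and each end. We write
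\[
a=|\nabla v|,\qquad \lambda=|\nabla\omega|/\sqrt m,\qquad J=\det Dg .
\]
Hadamard's inequality gives $J\le a\lambda^m$. Each $\omega(t,\cdot)$ has degree one. For a.e.\ $\theta$, a.e.\ $t$ and every continuous $\phi$ we have the free Lagrangian identities of \cite{IO}:
\begin{equation}\label{free}
\int_0^Tv_t\,dt=T,\qquad \int_\Sp\det D_\theta\omega\,d\theta=1,\qquad \iint\phi(v)J=\int_0^T\phi .
\end{equation}

\section{Radial solutions and the reduction to power stretchings}
From now on $R_*>R$. The characteristic equation of the radial solution is
\[
\rho(H)\big(H^2-|x|^2H'^2\big)\Big(H^2+\frac{|x|^2H'^2}{m}\Big)^{\frac{n-2}2}=c .
\]
For $c<0$ it says that the elasticity at the level $\log H=s$ is the number $\eta_c(s)>1$ defined by
\begin{equation}\label{char}
w(s)\,\psi(\eta_c(s))=\gamma,\qquad \gamma=-c\,m^{\frac{n-2}2}.
\end{equation}
Let $V(s)=\int_0^s ds'/\eta_c(s')$. As $\gamma$ runs over $(0,\infty)$, $V(L)$ decreases from $L$ to $0$. Hence exactly one $c<0$ gives $V(L)=T$. The corresponding radial diffeomorphism is $h_c(e^t\theta)=e^{V^{-1}(t)}\theta$, and we put
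\[
\eta^*=\max_{[0,L]}\eta_c .
\]

If $\rho(s)=s^{-n}$, then $h_c(x)=|x|^{\alpha-1}x$ with $\alpha=L/T$. Set
\[
F_\alpha=(\alpha^2a^2+m\lambda^2)^{n/2},\qquad E_\alpha[g]=\iint F_\alpha,\qquad Q_\alpha=\alpha^2+m .
\]
This power stretching is a minimizer if and only if
\begin{equation}\label{model}
E_\alpha[g]\ge TQ_\alpha^{n/2}\qquad\text{for all }g\in\mathscr G_T .
\end{equation}
We show that this case governs all other metrics.

\begin{lemma}\label{mono}
For $a,\lambda\ge0$ the function
\[
\eta\mapsto \frac{F_\eta}{\psi(\eta)}-\frac{n\,a\lambda^m}{\eta^2-1}
\]
is constant on $(1,\sigma_n]$ if $a=\lambda$, and strictly decreasing there otherwise.
\end{lemma}
\begin{proof}
Put $B=\eta^2$ and $M^2=(Ba^2+m\lambda^2)/(B+m)$. The function equals $\big((B+m)M^n-na\lambda^m\big)/(B-1)$, and its $B$-derivative is
\[
\frac n{(B-1)^2}\Big[a\lambda^m-M^n+\frac{B-1}2M^{n-2}(a^2-M^2)\Big].
\]
By homogeneity we may take $M=1$. For $\eta<\sigma_n$ the number $q=m(B-1)/(2B)$ lies in $(0,1)$. Then
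\[
a^2+(m-2q)\lambda^2=1+(m-2q),
\]
and the bracket equals $a\lambda^m-(1-q+q\lambda^2)$. The weighted AM--GM inequality gives $a\lambda^{m-2q}\le1$ and $\lambda^{2q}\le1-q+q\lambda^2$. So the bracket is nonpositive, and it vanishes only for $a=\lambda=1$.
\end{proof}

\begin{proposition}\label{comp}
Let $\eta^*\le\alpha\le\sigma_n$ and $h=e^u\omega\in\mathscr H$, and put $g=(V(u),\omega)\in\mathscr G_T$. Then
\[
\E_\rho[h]-\E_\rho[h_c]\ge\frac{\gamma|\Sp|}{\psi(\alpha)}\big(E_\alpha[g]-TQ_\alpha^{n/2}\big).
\]
If $\eta^*<\alpha$, equality holds only when $h=\mathcal Th_c$ with $\mathcal T\in SO(n)$.
\end{proposition}
\begin{proof}
With $\eta=\eta_c(u)$, the integrand in \eqref{cyl} is $\gamma F_\eta/\psi(\eta)$. By Lemma \ref{mono} and $a\lambda^m\ge J$, it is at least
\[
\frac{\gamma F_\alpha}{\psi(\alpha)}+n\gamma\Big(\frac1{\eta^2-1}-\frac1{\alpha^2-1}\Big)J,
\]
with equality for $h_c$. By \eqref{free} the integral of the last term does not depend on $h$. This proves the inequality.

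If $\eta^*<\alpha$, equality forces $a=\lambda$ and $J=a^n$ a.e. Then $\iint a^n=T=\iint v_t$, so $v=t$ and $Dg$ is orthogonal. Thus $\omega$ is independent of $t$ and is a $1$-Lipschitz homeomorphism of $\Sp$. Hence it is an isometry.
\end{proof}

\section{The main result}
Let $\beta_n$ be the supremum of those $\alpha\ge1$ for which \eqref{model} holds for every $T>0$.

\begin{theorem}\label{main}
Let $n\ge4$ and $R_*>R>1$, and let $\rho$ be positive and continuous.

a) If $\log R\le\dfrac1{5\sqrt{n-1}}$ and $\eta^*\le\sigma_n$, then
\begin{equation}\label{ineq}
\E_\rho[h]\ge\E_\rho[h_c]\qquad\text{for all }h\in\mathscr H,
\end{equation}
with equality only for $h=\mathcal Th_c$, $\mathcal T\in SO(n)$. The constant $\sigma_n$ is optimal: for such $R$ and $\rho(s)=s^{-n}$, \eqref{ineq} holds if and only if $\log R_*\le\sigma_n\log R$.

b) For every $R>1$, \eqref{ineq} holds if $\eta^*\le\beta_n$, with the same equality cases if $\eta^*<\beta_n$. Moreover, with an absolute constant $c_0>0$,
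\[
\beta_n>\kappa_n\qquad\text{and}\qquad\beta_n^2\ge1+\frac{c_0}{n^3\log n}\qquad(n\ge4).
\]

c) If $n\ge12$, then $\beta_n<\sigma_n$. Thus a) is false without a restriction on $R$.
\end{theorem}

Let $f:\A_*\to\A$ be a $W^{1,n-1}_{\rm loc}$ homeomorphism of finite distortion whose inner distortion $\mathbb K_I[f]$ is integrable. Then $f^{-1}\in W^{1,n}$ and $\E_\rho[f^{-1}]=n^{n/2}\int\rho\,\mathbb K_I[f]$; see \cite[Section 1.3]{IO} and \cite[(1.3)]{K}. This gives the following.

\begin{corollary}
Under the hypotheses of a) or b), $h_c^{-1}$ minimizes $\int_{\A_*}\rho\,\mathbb K_I[f]$ among all such $f$ that preserve the orientation and the order of the boundary components.
\end{corollary}

\begin{remark}
By \eqref{char}, $\eta^*\le\alpha$ means $c\ge-m^{(2-n)/2}\psi(\alpha)\min\rho(s)s^n$. So the condition on $\eta^*$ in a) reads
\[
c\ge-\frac2{n-2}\Big(\frac{n-2}{n-3}\Big)^{n/2}\min_{[1,R_*]}\rho(s)s^n .
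\]
The same numerical constant appears in the non-minimality statement \cite[Theorem 3.1 b)]{K}. For $\rho=1$ the condition is simply $H'(1)\le\sigma_n$.

The sufficient condition in \cite{K} is printed as $c\ge-\rho(1)\kappa_n^n$, without the factor $m^{(2-n)/2}$. The proof there uses $\eta^*\le\kappa_n$, and we read the statement in this way. The printed form conflicts with part b) of that theorem for large $n$.
\end{remark}

\begin{remark}
We do not determine $\beta_n$, and we have not computed $c_0$. Whether $\beta_n=\sigma_n$ for $4\le n\le11$ remains open.
\end{remark}

We need two lemmas on the sphere. For $\xi=(r,e)$, with $r\ge0$ and $e\in\Sp$, put
\[
\mu=\mu_\xi=(\cosh r-\sinh r\;e\cdot\theta)^{-1},\qquad\varphi_z(r)=\int_\Sp\mu^z .
\]
The function $\mu$ is the conformal factor of a M\"obius transformation $\phi_\xi$ of $\Sp$. The $\varphi_z$ are the spherical functions of hyperbolic $n$-space \cite{He}. They satisfy
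\begin{equation}\label{sph}
\begin{gathered}
\varphi_z=\varphi_{m-z}={}_2F_1\big(z,m-z;\tfrac n2;-\sinh^2\tfrac r2\big),\\
(\sinh^mr\,\varphi_z')'=-z(m-z)\sinh^mr\,\varphi_z .
\end{gathered}
\end{equation}

\begin{lemma}[Hersch]\label{hersch}
Let $\omega\in W^{1,2}(\Sp,\Sp)$ be continuous and of degree one, and let $N(\xi)=\int\omega\mu_\xi^m$. Then $N$ has a zero, and for every $\xi$
\[
\int_\Sp|\nabla\omega|^2\mu_\xi^{m-2}\ge m\big(1-|N(\xi)|^2\big).
\]
\end{lemma}
\begin{proof}
As a function of $\tanh(r/2)e$, $N$ extends continuously to the closed unit ball with boundary values $\omega$. Hence it has a zero. The estimate is the Poincar\'e inequality for $\omega\circ\phi_\xi^{-1}$.
\end{proof}

\begin{lemma}\label{theta}
Let $\Theta(r)=\|\mu^{m-2}\|_{L^{n/(n-2)}}$. For $r>0$,
\[
\Theta^{n/2}\le\frac2{1+\cosh r}\qquad\text{and}\qquad\Theta<\frac{m-2+\varphi_{m-2}}{m-1}.
\]
\end{lemma}
\begin{proof}
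Let $z=2/(m-1)\le1$. Since $(m-2)n/(n-2)=m-z$, we have $\Theta=\varphi_z^{(m-1)/(m+1)}$. Therefore
\[
\Theta^{n/2}=\varphi_z^{1/z}\le\varphi_1=\int_\Sp\frac{\cosh r}{\cosh^2r-\sinh^2r\,(e\cdot\theta)^2}.
\]
The even moments of $e\cdot\theta$ decrease with $m$, and for $m=3$ the last integral equals $2/(1+\cosh r)$. This proves the first inequality.

The function $\varphi_z$ is convex in its index and $z\le2\le m-z$, so $\varphi_2\le\varphi_z$. Integrating the differential equation in \eqref{sph} twice gives
\[
\frac{1-\varphi_2}{2(m-2)}\le\frac{1-\varphi_z}{z(m-z)},\qquad\text{that is,}\qquad\frac{1-\varphi_2}{m-1}\le\frac{m-1}{m+1}(1-\varphi_z).
\]
Since $\varphi_z<1$, Bernoulli's inequality gives $\Theta<1-\frac{m-1}{m+1}(1-\varphi_z)$. It remains to recall that $\varphi_2=\varphi_{m-2}$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent$\clubsuit$ \textbf{Proof of a).}
Write $\sigma=\sigma_n$, so that $\sigma^2/Q_\sigma=1/(m-1)$ and $m/Q_\sigma=(m-2)/(m-1)$. By Proposition \ref{comp} it suffices to prove \eqref{model} for $\alpha=\sigma$, with equality only for rotations. Let $g=(v,\omega)\in\mathscr G_T$ and $N(t,\xi)=\int\omega(t,\cdot)\mu_\xi^m$.

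\smallskip
\noindent$\bullet$ \textbf{The case when all zeros of $N$ have $\cosh r>7$.}
For a.e.\ $t$, apply Lemma \ref{hersch} at a zero of $N(t,\cdot)$. H\"older's inequality and Lemma \ref{theta} give
\[
\int_\Sp|\nabla\omega|^n\ge(m/\Theta)^{n/2}>4m^{n/2}\ge Q_\sigma^{n/2},
\]
because $\big(\frac{n-2}{n-3}\big)^{n/2}\le4$. So \eqref{model} is strict.

\smallskip
\noindent$\bullet$ \textbf{The case when $N(t_0,\xi)=0$ for some $t_0$ and some $\xi$ with $\cosh r\le7$.}
Fix this $\xi$. We have $\varphi_{m+2}=\varphi_{-2}=\cosh^2r+\frac1n\sinh^2r\le61$. Hence
\[
|\partial_tN|^2\le61\int_\Sp|\omega_t|^2\mu^{m-2}.
\]
Wirtinger's inequality on both sides of $t_0$ gives
\[
m\int_0^T|N|^2\le\frac{4mT^2}{\pi^2}\int_0^T|\partial_tN|^2\le\frac{244}{25\pi^2}\iint|\omega_t|^2\mu^{m-2},
\]
and $244<25\pi^2$. Together with Lemma \ref{hersch} this yields $\iint|\nabla\omega|^2\mu^{m-2}\ge mT$. By \eqref{free}, $\iint|\nabla v|^2\mu^{m-2}\ge T\varphi_{m-2}$. H\"older's inequality and Lemma \ref{theta} now give
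\[
\Big(\frac{E_\sigma[g]}T\Big)^{2/n}\ge\frac{\sigma^2\varphi_{m-2}+m}{\Theta}=Q_\sigma\,\frac{m-2+\varphi_{m-2}}{(m-1)\Theta}\ge Q_\sigma .
\]
Equality forces $r=0$, $v=t$, $\omega_t=0$ and equality in the Poincar\'e inequality. Then $\omega$ is linear in $\theta$, hence a rotation.

\smallskip
\noindent$\bullet$ \textbf{Optimality.}
This part is known \cite{IO,K}. We carry the expansion one order further for use in c). The mapping $(t,\phi_\xi(\theta))$ has energy $T\mathcal M(\alpha,r)$, where
\[
\mathcal M(\alpha,r)=\int_\Sp f(\mu),\qquad f(\mu)=(\alpha^2+m\mu^2)^{n/2}.
\]
Put $y=\sinh^2(r/2)$ and $\mathcal P=\mu\partial_\mu(\mu\partial_\mu-m)$. Then
\begin{equation}\label{exp}
\mathcal M(\alpha,r)=\Big[f+\frac{2y}n\mathcal Pf+\frac{2y^2}{n(n+2)}\mathcal P(\mathcal P-n)f\Big]_{\mu=1}+O(y^3).
\end{equation}
Indeed, for $f=\mu^z$ this is the hypergeometric series in \eqref{sph}. The general case follows because the coefficients depend linearly on finitely many derivatives of $f$ at $1$. A direct computation gives
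\begin{equation}\label{Pf}
\mathcal Pf=nm\mu^2(\alpha^2+m\mu^2)^{\frac n2-2}\big(m\mu^2-(m-2)\alpha^2\big).
\end{equation}
For $\alpha>\sigma_n$ this is negative at $\mu=1$, so \eqref{model} fails for every $T$. In particular $\beta_n\le\sigma_n$.

\medskip
\noindent$\clubsuit$ \textbf{Proof of b).}
By continuity in $\alpha$, \eqref{model} holds for $\alpha=\beta_n$ and all $T$. The first assertion of b) therefore follows from Proposition \ref{comp}. It remains to bound $\beta_n$ from below.

\smallskip
\noindent$\bullet$ \textbf{The inequality $\beta_n>\kappa_n$.}
We prove a two-well estimate, in the spirit of \cite{CM}. In this part $C$ depends only on $n$, and $\kappa=\kappa_n$. Write $Dg$ as a matrix in oriented orthonormal frames beginning with $\partial_t$. Put
\[
G_\alpha=F_\alpha-b_\alpha J-\psi(\alpha)(nv_t-m),\qquad b_\alpha=nQ_\alpha^{n/2-1}.
\]
By \eqref{free}, $\iint G_\alpha=E_\alpha[g]-TQ_\alpha^{n/2}$. Let
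\[
K_1=\{1\}\oplus SO(m),\qquad K_0=\{1\}\oplus\{0\},
\]
and let $d_1=\dist(Dg,K_1)$, $d=\dist(Dg,K_0\cup K_1)$. For every $\alpha$, the integrand $G_\alpha$ and its gradient vanish on $K_1$. So for $\alpha$ near $\kappa$,
\[
|G_\alpha-G_\kappa|\le C|\alpha-\kappa|(d_1^2+d_1^n).
\]
It thus suffices to show that for a.e.\ $t$
\begin{equation}\label{wells}
\int_\Sp(d_1^2+d_1^n)\le C\int_\Sp(d^2+d^n)\le C^2\int_\Sp G_\kappa .
\end{equation}

For the second inequality, write
\[
G_\kappa=\big[F_\kappa-b_\kappa a\lambda^m-\kappa^na^n\big]+b_\kappa\big[a\lambda^m-J\big]+\kappa^n\big[a^n-nv_t+m\big].
\]
For $a=1$ the first bracket vanishes at $\lambda=0$ and at $\lambda=1$. Its $\lambda$-derivative is
\[
nm\lambda^{m-1}\big[\lambda^{2-m}(\kappa^2+m\lambda^2)^{\frac{m-1}2}-Q_\kappa^{\frac{m-1}2}\big].
\]
The function in these square brackets decreases until $\lambda=\kappa/\sigma_n<1$ and increases afterwards. Hence the first bracket is nonnegative, and its only zeros are nondegenerate minima at $\lambda=0$ and $\lambda=1$. The third bracket is at least $|\nabla v-\partial_t|^2/C$.

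Near $K_1$, the second bracket controls the squared distance from $SO(n)$ of the matrix $\tilde D$ with rows $\nabla v/a$, $\nabla\omega/\lambda$. This is because $\|\tilde D\|^2=n$, which gives $1-\det\tilde D\ge\dist^2(\tilde D,SO(n))/C$. So $G_\kappa$ vanishes only on $K_0\cup K_1$ and grows quadratically near this set. Its homogeneous part $F_\kappa-b_\kappa J$ is positive off the origin. Therefore $d^2+d^n\le CG_\kappa$ pointwise.

For the first inequality in \eqref{wells}, let $\varepsilon=\int_\Sp(d^2+d^n)$, and let $\vartheta$ be the measure of $\Omega=\{d<d_1\}\subset\Sp$. We must show that $\vartheta\le C\varepsilon$, and we may assume that $\varepsilon$ is small. Put $\ell=\|D_\theta\omega\|/\sqrt m$, so that $\ell\le1+d$.

From $\int\det D_\theta\omega=1$ we get $\vartheta\le C\sqrt\varepsilon$, and hence $\int|\ell^2-1|\le C\sqrt\varepsilon$. At a zero $\xi$ of $N$,
\[
1\le\int\ell^2\mu^{m-2}\le(1+\varepsilon^{1/n})^2\,\Theta(r),
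\]
so $r\le1$ by Lemma \ref{theta}. Consequently
\begin{align*}
1&\le\int\ell^2+(\varphi_{m-2}-1)+\int(\ell^2-1)(\mu^{m-2}-1)\\
&\le\int\ell^2-\frac{r^2}C+Cr\sqrt\varepsilon\le\int\ell^2+C'\varepsilon .
\end{align*}
On the other hand, Taylor expansion at the two wells gives
\[
\ell^2-1-\tfrac2m(\det D_\theta\omega-1)\le-\big(1-\tfrac2m\big)\mathbf 1_\Omega+C(d^2+d^n).
\]
Integrating and using $m\ge3$, we obtain $\vartheta\le C\varepsilon$. This proves \eqref{wells}.

\smallskip
\noindent$\bullet$ \textbf{The polynomial bound.}
In this part the constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are absolute.

Extend $v-t$ oddly and $\omega$ evenly in $t$, with period $2T$. Smooth mappings from a compact $n$-manifold to a sphere are dense in $W^{1,n}$ \cite{SU}, and the degree of the slices is stable under such approximation by \eqref{free}. So we may assume that $g$ is a smooth self-mapping of $\mathbf R\times\Sp$, with $v-t$ and $\omega$ periodic and slices of degree one. It need not be injective, but it is proper and of degree one, so $\iint\phi(v)J=\int_{\mathbf R}\phi$.

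Denote by $\langle\cdot\rangle$ the mean over a period. Then $\langle J\rangle=1\le\langle a\rangle$. Put
\[
\Lambda=\frac{\|Dg\|}{\sqrt n},\qquad Z=\Lambda^n\ge J,\qquad\Delta=\langle Z-J\rangle,\qquad\delta=\frac1{\sqrt n}.
\]
The main point is that for an absolute constant $Z_0\in(0,1)$
\begin{equation}\label{bad}
\langle\mathbf 1_{\{Z<Z_0\}}\rangle\lesssim n^{5/2}\log n\;\Delta .
\end{equation}
We prove this in Steps 1--5.

\smallskip
\emph{Step 1: balanced pairs.}
Let $[\cdot,\cdot]$ be the form of signature $(+,-,\dots,-)$ on $\mathbf R^{n+2}$, and let $X=(\cosh t,\sinh t,\theta)$. Points of hyperbolic $(n+1)$-space are written
\[
\xi=(\cosh r\cosh\tau,\ \cosh r\sinh\tau,\ \sinh r\,e),
\]
so that $[\xi,X]=\cosh r\cosh(t-\tau)-\sinh r\,e\cdot\theta$. The formula $X/[\xi,X]=\xi+Y$ maps the cylinder conformally onto the unit sphere $\Sp^n$ of $\xi^\perp$, with two points removed. The normalized measure of that sphere has density
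\[
p_\xi=k_n[\xi,X]^{-n},\qquad k_n^{-1}=\int_{\mathbf R}\sech^n\asymp\delta .
\]
Since $\cosh(b+x)\ge\cosh b\cosh x$ for $b,x\ge0$, we have
\begin{equation}\label{tail}
k_n\int_b^\infty\sech^n\le\tfrac12\sech^nb .
\end{equation}

Let $\Psi_s=(\tanh(v-s),\,\sech(v-s)\,\omega)$. It extends to a self-mapping of $\Sp^n$ of degree one. Call $(\xi,s)$ \emph{balanced} if $\iint\Psi_sp_\xi=0$. As in Lemma \ref{hersch}, every $s$ belongs to a balanced pair.

For each $\xi$, the first component of this integral vanishes for exactly one value $s=s(\xi)$, which depends continuously on $\xi$. As $\xi$ tends to an ideal point $(t,\theta)$, we have $s(\xi)\to v(t,\theta)$, and the remaining components tend to $\omega(t,\theta)$. Two facts follow:
\begin{itemize}
\item every value of $\tau$ occurs in a balanced pair, by the degree argument in the hyperplane where $\tau$ is fixed;
\item the balanced pairs with $\tau$ in a compact interval form a compact set, and by periodicity $s-\tau$ is bounded on balanced pairs.
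\end{itemize}

Put
\[
q_s=k_nZ\sech^n(v-s),\qquad D(s)=k_n\iint(Z-J)\sech^n(v-s),
\]
so that $\iint q_s=1+D(s)$. For a balanced pair, the Poincar\'e inequality on $\Sp^n$ applied to $\Psi_s$ gives $\iint(q_s/p_\xi)^{2/n}p_\xi\ge1$. As $n\ge4$, it follows that
\begin{equation}\label{hell}
\iint\sqrt{p_\xi q_s}\ge1,\qquad\iint\big(\sqrt{p_\xi}-\sqrt{q_s}\big)^2\le D(s).
\end{equation}
We write $D^*(s)=\min\{1,\max(D(s-\delta),D(s),D(s+\delta))\}$.

\smallskip
\emph{Step 2: a three-point estimate.}
Let $(\xi_j,s_j)$ be balanced, where $s_j=s+j\delta$, $j=0,\pm1$, and let $\xi=\xi_0$. Write
\[
\zeta=\xi_1+\xi_{-1}-2\cosh\delta\;\xi=\zeta_0\xi+\zeta',\qquad\zeta'\in\xi^\perp .
\]
We claim that if $D^*=D^*(s)$ is below a small absolute constant, then
\begin{equation}\label{three}
|\zeta_0|+|\zeta'|\lesssim\sqrt{D^*/n}.
\end{equation}

Let $P$ be the probability measure with density $p_\xi$, and let
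\[
U_0=\{p_\xi\le4q_s,\ |v-s|\le K\delta\}.
\]
By \eqref{hell}, $P(p_\xi>4q_s)\le4D^*$. By \eqref{tail},
\[
\iint_{|v-s|>K\delta}q_s\le\sech^n(K\delta)+D^*\le2K^{-2}+D^* .
\]
So $P(U_0)\ge0.95$ for a suitable absolute $K$. On $U_0$ we have $p_\xi\lesssim q_s\lesssim q_{s_j}$, because $\cosh^n((K+1)\delta)\le e^{(K+1)^2/2}$. Hence \eqref{hell} gives
\[
\int_{U_0}\Big(\sqrt{p_{\xi_j}/q_{s_j}}-1\Big)^2dP\lesssim D^* .
\]
By Chebyshev's inequality there is $U\subset U_0$ with $P(U)\ge0.9$ on which $p_{\xi_j}/q_{s_j}=1+O(\sqrt{D^*})$ for all three $j$. Taking $n$-th roots, we get on $U$
\[
\Lambda\,[\xi_j,X]=\cosh(v-s_j)\big(1+O(\sqrt{D^*}/n)\big).
\]
Now $\cosh(v-s_1)+\cosh(v-s_{-1})=2\cosh\delta\cosh(v-s)$. Therefore the function
\[
f=[\zeta,X]/[\xi,X]=\zeta_0+[\zeta',Y]
\]
is $O(\sqrt{D^*}/n)$ on $U$. It is affine on $\Sp^n$, so $\int f^4dP\le3(\int f^2dP)^2$. By Cauchy--Schwarz, the complement of $U$ carries at most the fraction $\sqrt{0.3}$ of $\int f^2dP$. Thus
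\[
\zeta_0^2+\frac{|\zeta'|^2}{n+1}=\int f^2dP\lesssim\frac{D^*}{n^2},
\]
which proves \eqref{three}.

\smallskip
\emph{Step 3: a maximum principle.}
Suppose that a balanced pair has coordinates $(\bar r,\bar\tau,\bar e)$ with $\tanh\bar r\ge\varrho>0$. We claim that some balanced pair $(\xi,s)$ satisfies
\begin{equation}\label{max}
|\tau-\bar\tau|\le\log(4/\varrho),\qquad D^*(s)\gtrsim\varrho^2/n .
\end{equation}
Consider the linear functional
\[
l(\xi)=\sinh r\;e\cdot\bar e-\tfrac\varrho2\cosh r\cosh(\tau-\bar\tau).
\]
It is at least $\varrho/2$ at the given pair, and it is positive only where $|\tau-\bar\tau|<\log(4/\varrho)$. So it attains a maximum $l_0\ge\varrho/2$ over all balanced pairs, say at $(\xi,s)$. If $D^*(s)$ is not small enough for Step 2, then \eqref{max} holds.

Otherwise form $\zeta$ as in Step 2. By maximality,
\[
l(\zeta)\le(2-2\cosh\delta)l_0\le-l_0/n .
\]
The restriction of $l$ to $\xi^\perp$ has norm $(l_0^2+1-\varrho^2/4)^{1/2}$. So \eqref{three} gives $l_0/n\lesssim(1+l_0)\sqrt{D^*/n}$, and \eqref{max} follows.

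\smallskip
\emph{Step 4: counting.}
Let $(\xi_i,s_i)$ be balanced pairs with $|\tau_i-\tau_j|\ge1$ for $i\ne j$. We claim that
\begin{equation}\label{count}
\limsup_{M\to\infty}\frac1{2M}\sum_{|\tau_i|\le M}D^*(s_i)\lesssim\sqrt n\,\Delta .
\end{equation}
For $k\in\mathbf Z$ put
\[
\chi_k(x)=\sup_{|s-k\delta|\le2\delta}k_n\sech^n(x-s),\qquad D_k=\iint\chi_k(v)(Z-J).
\]
Then $\int\chi_k\lesssim1$ and $\sum_k\chi_k\lesssim\sqrt n$.

The set $\{t\ge\tau+b\}$ is the ideal boundary of a half-space at distance at least $b$ from $\xi$, and so is $\{t\le\tau-b\}$. By \eqref{tail}, each has $p_\xi$-mass at most $\sech^nb$. Cutting the cylinder at $t=(\tau_i+\tau_j)/2$, we obtain
\[
\iint\sqrt{p_{\xi_i}p_{\xi_j}}\le2\sech^2\frac{\tau_i-\tau_j}2 .
\]
Suppose that $\nu$ of the $s_i$ lie in $[k\delta,(k+1)\delta)$. Summing \eqref{hell} over them gives
\[
\nu\le\iint\sqrt{\chi_k(v)Z}\,\sum_i\sqrt{p_{\xi_i}}\lesssim\sqrt{(1+D_k)\nu}.
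\]
So $\nu\lesssim1+D_k$, and these pairs contribute at most $\nu\min(1,D_k)\lesssim D_k$ to the sum in \eqref{count}. Now sum over $k$. Since $s_i-\tau_i$ and $v-t$ are bounded and $\sum_k\chi_k\lesssim\sqrt n$, we get \eqref{count}.

\smallskip
\emph{Step 5: proof of \eqref{bad}.}
For each $j\in\mathbf Z$ choose a balanced pair $(\xi_j,s_j)$ with $\tau_j=j\delta$, and put $\varrho_j=\tanh r_j$. Let $\av$ denote the upper limit of the averages over $|j|\le M$. Splitting the pairs into $\lceil\sqrt n\rceil$ families as in Step 4 gives
\begin{equation}\label{av1}
\av D^*(s_j)\lesssim\sqrt n\,\Delta .
\end{equation}
Given $\varrho\in(0,1)$, choose a maximal $(2\log(4/\varrho)+1)$-separated subset of $\{\tau_j:\varrho_j\ge\varrho\}$. Apply \eqref{max} at each of its points, and then apply \eqref{count} to the resulting pairs. This gives
\[
\av\mathbf 1_{\{\varrho_j\ge\varrho\}}\lesssim n^{3/2}\varrho^{-2}\log(4/\varrho)\,\Delta .
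\]
Taking $\varrho=2^{-i}\delta$ and summing over $i\ge0$ with weights $16^{-i}$, we obtain
\begin{equation}\label{av2}
\av\min(1,n^2\varrho_j^4)\lesssim n^{5/2}\log n\;\Delta .
\end{equation}

Consider the slab $[j\delta,(j+1)\delta]\times\Sp$, and suppose that $\varrho_j\le\delta$. Since $\int(e\cdot\theta)^4\le3/n^2$, the part where $\varrho_j|e_j\cdot\theta|>1/n$ has relative measure at most $3n^2\varrho_j^4$. On the remaining part $[\xi_j,X]\le1+O(1/n)$, so $p_{\xi_j}\ge4k_nZ_0$ with an absolute $Z_0\in(0,1)$. If in addition $Z<Z_0$, then
\[
\big(\sqrt{p_{\xi_j}}-\sqrt{q_{s_j}}\big)^2\ge k_nZ_0 .
\]
By \eqref{hell} and $k_n\delta\asymp1$, the relative measure of $\{Z<Z_0\}$ in the slab is
\[
\lesssim D^*(s_j)+\min(1,n^2\varrho_j^4).
\]
This bound is trivial if $\varrho_j>\delta$. Now \eqref{av1} and \eqref{av2} give \eqref{bad}.

\smallskip
\emph{Step 6: conclusion.}
Write $a=\Lambda x$ with $0\le x\le\sqrt n$, and put
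\begin{align*}
\Xi&=Z(x^2-1)-2(a-1)+\tfrac2n(Z-1)\\
&=Z(x-1)^2+2(x-1)(Z-\Lambda)+2\big[\tfrac1n(Z-1)-(\Lambda-1)\big].
\end{align*}
Since $\Lambda\le1+\frac2n(\sqrt Z-1)$, the last bracket is at least $(\sqrt Z-1)^2/n$. Also $|Z-\Lambda|\le|Z-1|$. We distinguish three cases.
\begin{itemize}
\item If $Z<Z_0$, then $\Xi\ge-2\sqrt n$.
\item If $Z\ge Z_0$ and $|x-1|\ge2/Z_0$, then $|Z-\Lambda|\le Z/Z_0$, so $\Xi\ge0$.
\item If $Z\ge Z_0$ and $|x-1|<2/Z_0$, then $|Z-\Lambda|\lesssim\sqrt Z\,|\sqrt Z-1|$, so $-\Xi\lesssim nZ(x-1)^2$. Moreover
\[
J\le Zx\Big(\frac{n-x^2}m\Big)^{m/2}\le Zxe^{(1-x^2)/2},
\]
so $Z(x-1)^2\lesssim Z-J$.
\end{itemize}
Using \eqref{bad}, $\langle a\rangle\ge1$ and $\langle Z\rangle=1+\Delta$, we conclude that
\[
\langle Z(1-x^2)\rangle\le\tfrac2n\Delta-\langle\Xi\rangle\le C_1n^3\log n\;\Delta
\]
with an absolute $C_1$.

Finally let $\alpha^2=1+\epsilon$ with $\epsilon>0$. By convexity in $x^2$,
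\[
F_\alpha=Z(n+\epsilon x^2)^{n/2}\ge Q_\alpha^{n/2}Z\Big(1+\frac{n\epsilon}{2Q_\alpha}(x^2-1)\Big).
\]
Since $Q_\alpha\ge n$, this gives
\[
\langle F_\alpha\rangle\ge Q_\alpha^{n/2}\Big(1+\Delta-\frac\epsilon2C_1n^3\log n\;\Delta\Big).
\]
So \eqref{model} holds for every $T$ whenever $\epsilon\le2/(C_1n^3\log n)$. This proves b).

\medskip
\noindent$\clubsuit$ \textbf{Proof of c).}
Let $\sigma=\sigma_n$ and $k=nmQ_\sigma^{n/2-2}$. At $\alpha=\sigma$, $\mu=1$ we find, using \eqref{Pf},
\begin{gather*}
\mathcal Pf=0,\qquad\partial_\alpha\mathcal Pf=-2k(m-2)\sigma,\\
\mathcal P^2f=2km\,\frac{m^2-3m+6}{m-1},\qquad\partial_\alpha^2f=2k\,\frac{m-1}{m-2}.
\end{gather*}
By \eqref{exp}, up to terms of third order in $(x,y)$, the difference
\[
\mathcal M(\sigma+x,r)-\mathcal M(\sigma,0)-x\,\partial_\alpha\mathcal M(\sigma,0)
\]
equals
\[
k\Big[\frac{m-1}{m-2}x^2-\frac{4(m-2)\sigma}n\,xy+\frac{4m(m^2-3m+6)}{n(n+2)(m-1)}y^2\Big].
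\]
This form takes negative values with $x,y>0$ exactly when
\[
(m-2)^2(m+3)>(m+1)(m^2-3m+6).
\]
The condition reduces to $m^2-11m+6>0$, which holds for $n\ge12$. So there are $\alpha_1>\sigma$ and $r_1>0$ such that
\begin{equation}\label{below}
\mathcal M(\alpha_1,r_1)<\mathcal M(\alpha,0)+(\alpha_1-\alpha)\,\partial_\alpha\mathcal M(\alpha,0)
\end{equation}
for $\alpha=\sigma$. By continuity, \eqref{below} holds on some interval $[\alpha_0,\sigma]$ with $1<\alpha_0<\sigma$.

Fix $\alpha$ in this interval. For small $\vartheta>0$, define $\alpha_2>0$ by $\vartheta\alpha_1+(1-\vartheta)\alpha_2=\alpha$. By \eqref{below}, if $\vartheta$ is small enough, then
\[
\vartheta\mathcal M(\alpha_1,r_1)+(1-\vartheta)\mathcal M(\alpha_2,0)<\mathcal M(\alpha,0)=Q_\alpha^{n/2}.
\]
Let $v(t)$ be piecewise linear, with $v(0)=0$, slope $\alpha_1/\alpha$ on $(0,\vartheta T)$ and slope $\alpha_2/\alpha$ on $(\vartheta T,T)$. Let $r(t)$ equal $r_1$ on $(0,\vartheta T)$, decrease linearly to $0$ on the next unit interval, and vanish afterwards. For fixed $e$, the mapping $g=(v(t),\phi_{(r(t),e)}(\theta))$ is a bi-Lipschitz element of $\mathscr G_T$, and
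\[
E_\alpha[g]=T\big(\vartheta\mathcal M(\alpha_1,r_1)+(1-\vartheta)\mathcal M(\alpha_2,0)\big)+O(1)\qquad(T\to\infty).
\]
Thus \eqref{model} fails for large $T$, and $\beta_n\le\alpha_0<\sigma_n$. \qed

\end{document}
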